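# Kaletha's correspondence for GL(n) by descent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Oi and Tokimoto proved that, in odd residual characteristic, Kaletha's local Langlands correspondence for regular supercuspidal representations of GL(n) agrees with that of Harris and Taylor. Their proof rests on Bushnell and Henniart's computation of rectifiers and on Tam's factorization of them. We give a direct proof, by induction on n, that does not use rectifiers.

## 1. Introduction

Let $F$ be a finite extension of $\mathbb Q_p$ with $p$ odd. Write $\operatorname{rec}$ for the local Langlands correspondence of Harris–Taylor and Henniart.

**Theorem** (Oi–Tokimoto [OT]). *For every $n$ and every regular supercuspidal representation $\pi$ of $\mathrm{GL}_n(F)$, the parameter attached to $\pi$ by Kaletha [Ka] is $\operatorname{rec}(\pi)$.*

The case $p\mid n$ is included.

**Previous work.** The known proof has three layers.

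1. Bushnell and Henniart [BH1, BH2, BH3] describe $\operatorname{rec}$ by a correcting character, the rectifier. They compute it in terms of symplectic signs and Gauss sums.
2. Tam [Ta] factors the rectifier into $\chi$-data.
3. Oi and Tokimoto classify the roots and compare Tam's $\chi$-data with Kaletha's case by case. They also match the Bushnell–Henniart construction of supercuspidals with Yu's.

Related results for other groups use heavier tools. Fintzen, Kaletha and Spice [FKS] prove endoscopic identities for large $p$ from a full character formula. Cotner and Feng [CF] compare Kaletha's parameters with those of Fargues–Scholze by modular functoriality.

**What is new.** The proof below replaces all three layers. It uses neither the existence nor the values of rectifiers, no theory of simple types, and no normalization of the constant in automorphic induction. From [BH1] we quote only a piece of Clifford theory for Weil groups. From [Ta] we quote only the formal unwinding of the Langlands–Shelstad embedding.

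The automorphic induction identity involves two unknowns: the character $\xi'$ that induces $\operatorname{rec}(\pi)$, and a constant $c$. We determine both in one induction. Near any noncentral element $s$ of prime-to-$p$ order modulo the centre, the identity descends to a smaller general linear group, where it is already known. This shows that a short linear combination of characters vanishes at every such $s$. For $n\ge3$ it has too few terms to do so without being zero. The case $n=2$ needs two small computations, and extensions with no cyclic subextension need an unramified base change.

Comparing a Mackey formula with automorphic induction, and using base change in the non-Galois case, goes back to [He1, BH1]. Descent of characters is familiar from [DL, AS], and the expression of transfer factors by $\chi$-data is due to [LS]. The new ingredient is the induction on the identity together with its constant, closed by counting characters.

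## 2. The statement in explicit form

Let $q$ be the size of the residue field $k_F$. Fix an additive character $\psi_F$ trivial on $\mathfrak p_F$ but not on $\mathcal O_F$. For a tame extension $E/F$, put $\psi_E=\psi_F\circ\operatorname{Tr}_{E/F}$ and $U_E=1+\mathfrak p_E$. A character of $E^\times$ is *tame* if it is trivial on $U_E$.

Fix a uniformizer $\varpi_F$. Let $C_E$ be the group of elements of $E^\times$ having a prime-to-$p$ power in $\varpi_F^{\mathbb Z}$. Then $E^\times=C_E\times U_E$. When an intermediate field $L$ serves as base field we take its uniformizer in $C_L$, so that $C_E$ is unchanged.

Let $E/F$ have degree $n$, ramification index $e$ and residue degree $f$. For $F\subset L\subset E$, let $G_L$ be the group of $L$-linear automorphisms of $E$.

### Admissible pairs

Regular supercuspidals $\pi_{(E,\xi)}$ of $G_F$ correspond bijectively to isomorphism classes of *admissible pairs* $(E/F,\xi)$ of degree $n$ ([Ka, §§3.6–3.7], [HM, §3.5]). Here $E/F$ is tame and the character $\xi$ of $E^\times$ has a Howe factorization
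$$\xi=\phi_{-1}\prod_{i=0}^d\phi_i|_{E^\times},\qquad E\supset E_0\supset\dots\supset E_d=F,$$
with the following properties.

* The extension $E/E_0$ is unramified. The character $\phi_{-1}$ is tame and has trivial stabilizer in $\Omega=\operatorname{Gal}(E/E_0)$.
* For $i\ge0$, $\phi_i=\xi_i\circ\det$ is a character of $G_{E_i}$. The last one, $\phi_d$, is trivial or deeper than the others.
* There are integers $0<t_0<\dots<t_{d-1}$ and elements $c_i\in C_E$ with $v_E(c_i)=-t_i$ and $E_i=E_{i+1}(c_i)$, such that $\xi_i(1+X)=\psi_{E_i}(c_iX)$ for $X\in E_i\cap\mathfrak p_E^{t_i}$.

We allow $E_i=E_{i+1}$. Merging $\phi_i$ into $\phi_{i+1}$ removes such a repetition and does not change the representations constructed below.

The group $\Omega$ is the stabilizer of $\xi|_{U_E}$ in $\operatorname{Aut}(E/F)$. Indeed, if an element of this stabilizer fixes $E_{i+1}$, it preserves $\phi_0\cdots\phi_i|_{U_E}$. It then fixes $c_i$ modulo $U_E$, hence fixes $c_i$ and $E_i$.

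### Roots

A root is a pair $\alpha=(j,j')$ of distinct $F$-embeddings $E\to\bar F$, with $\alpha(t)=j(t)/j'(t)$. Let $F_\alpha\supset F_{\pm\alpha}$ be the fields of definition of the ordered and the unordered pair, with residue fields $k_\alpha\supset k_{\pm\alpha}$. The root is *symmetric* if $F_\alpha\ne F_{\pm\alpha}$. It is then called *ramified* or *unramified* according to this quadratic extension.

For $s\in C_E$, the value $\alpha(s)$ is a root of unity of order prime to $p$. In particular $F_\alpha/jE$ is unramified.

If $j,j'$ agree on $E_0$, put $t_\alpha=0$. If they agree on $E_{i+1}$ but not on $E_i$, put $t_\alpha=t_i$ and $a_\alpha=j(c_i)-j'(c_i)$. Then
$$\alpha\text{ ramified}\ \Longrightarrow\ \alpha(C_E)\subset\{\pm1\}\ \text{ and }\ t_\alpha\text{ is odd}.\tag{1}$$
To see this, note that the involution of $F_\alpha/F_{\pm\alpha}$ swaps $j,j'$ and fixes roots of unity of order prime to $p$. So $\alpha(s)=\alpha(s)^{-1}$ and $t_\alpha>0$. The involution then negates $j(c_i)$, which therefore has odd valuation.

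Kaletha's $\chi$-data are the following tame characters $\chi_\alpha$ of $F_\alpha^\times$.

* For asymmetric $\alpha$, $\chi_\alpha=1$.
* For unramified $\alpha$, $\chi_\alpha$ is the unramified quadratic character.
* For ramified $\alpha$, $\chi_\alpha$ extends the quadratic character of $F_{\pm\alpha}^\times$ attached to $F_\alpha$, and $\chi_\alpha(2a_\alpha)$ is the Langlands constant $\lambda_{F_\alpha/F_{\pm\alpha}}(\psi_{F_{\pm\alpha}})$.

Put $\mu_F(t)=\prod\chi_\alpha(jt)$, the product being over Galois orbits of roots. Then $\mu_F^4=1$.

**Change of base field.** For $F\subset L\subset E$, the fields $E_iL$, the restricted $\phi_i$ and the same $c_i$ give a Howe factorization over $L$. The orbits of roots of $E/L$ are the orbits of roots of $E/F$ with $j|_L=j'|_L$. For these roots, $F_\alpha$, $F_{\pm\alpha}$, $t_\alpha$ and $\chi_\alpha$ are the same over $L$ as over $F$.

### Kaletha's recipe

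Filter $A=\operatorname{End}_F(E)$ by
$$A^k=\{X:X\mathfrak p_E^a\subset\mathfrak p_E^{a+k}\text{ for all }a\}.$$
This is the Moy–Prasad filtration at the point $x$ attached to $E^\times$, with indices multiplied by $e$ [BL]. As a filtered space, $A$ is the sum of $E$ and one $F_\alpha$-line for each orbit of roots. Multiplication by a uniformizer of $E$ shifts the filtration by one. So every graded piece of that line is $k_\alpha$, on which $t\in E^\times$ acts by $\alpha(t)$.

The condition "$r_i/2\in\operatorname{ord}_x(\alpha)$" in the definition of the DeBacker–Spice character, where $r_i=t_i/e$, thus says that $t_i$ is even. That character is therefore
$$\epsilon_F(t)=\prod_{\alpha\text{ asymmetric}}\operatorname{sgn}_{k_\alpha^\times}(\alpha(t))\prod_{\alpha\text{ symmetric}}\operatorname{sgn}_{k_\alpha^1}(\alpha(t)).$$
Here $\pm\alpha$ runs over the Galois orbits with $t_\alpha$ even and positive, $k_\alpha^1$ is the norm-one group of $k_\alpha/k_{\pm\alpha}$, and $\operatorname{sgn}$ is the quadratic character.

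Kaletha's additional twist by toral invariants is trivial, as observed in [OT]. Indeed, Galois permutes the matrix units $e_{jj'}$ of $A\otimes\bar F$, and $[e_{jj'},e_{j'j}]$ is exactly the coroot.

Kaletha assigns to $\pi_{(E,\xi\epsilon_F)}$ the parameter of $\xi$ composed with the Langlands–Shelstad embedding ${}^Lj_\chi$. For any character $\theta$ of $E^\times$, the parameter of $\theta$ composed with ${}^Lj_\chi$ is $\operatorname{Ind}_{E/F}(\theta\mu_F)$ [Ta, Proposition 6.5].

The characters $\epsilon_F$ and $\mu_F$ are tame and depend only on $(E/F,\xi|_{U_E})$. In particular they are $\Omega$-invariant. So
$$\Pi_F(E,\xi):=\pi_{(E,\,\xi\epsilon_F\mu_F^{-1})}$$
again parametrizes the regular supercuspidals bijectively, and the Theorem says:

**A(n).** *For all $F$ and all admissible pairs of degree $n$, we have $\operatorname{rec}\Pi_F(E,\xi)=\operatorname{Ind}_{E/F}\xi$.*

The restriction of ${}^Lj_\chi$ to the Weil group is built from coroots and Tits lifts, so it lands in $\mathrm{SL}_n(\mathbb C)$. Hence $\det\operatorname{Ind}_{E/F}\mu_F=1$, and
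$$\Pi_F(E,\xi)\text{ has central character }\xi\mu_F^{-1}|_{F^\times}=\det\operatorname{Ind}_{E/F}\xi.\tag{2}$$

### Yu's construction

We recall the description $\Pi_F(E,\xi)=\operatorname{c-Ind}_J^{G_F}\Lambda$ from [HM, §3.4]. Put $A_i=\operatorname{End}_{E_i}(E)$ and write $A_{i+1}=A_i\oplus B_i$, with $B_i$ a sum of root spaces. Set
$$J^0=E^\times(A_0^0)^\times,\qquad P_i=1+A_i^{t_i}+B_i^{\lceil t_i/2\rceil},$$
$$J=J^0P_0\cdots P_{d-1}=E^\times\Big(A_0^0\oplus\bigoplus_iB_i^{\lceil t_i/2\rceil}\Big)^\times.$$
The subgroup $J^+=(1+A_0^1)P_0\cdots P_{d-1}$ is normal and pro-$p$. With $m=[E:E_0]$ and a uniformizer $\varpi\in C_{E_0}$, we have
$$J/J^+=\varpi^{\mathbb Z}\times\mathrm{GL}_m(k_{E_0}).$$
Put $\theta=\phi_{-1}\epsilon_F\mu_F^{-1}$. Let $\rho$ be the representation of $J/J^+$ in which $\varpi$ acts by $\theta(\varpi)$ and the second factor acts by the cuspidal Deligne–Lusztig representation $(-1)^{m-1}R_{k_E^\times}^{\theta}$.

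The group $P_i$ maps onto $V_i=B_i^{\lceil t_i/2\rceil}/B_i^{\lfloor t_i/2\rfloor+1}$, which is zero if $t_i$ is odd. Pushing out by the character $1+X\mapsto\psi_F(\operatorname{tr}c_iX)$ of the kernel gives a Heisenberg group over the symplectic $\mathbb F_p$-space $V_i$. Yu identifies this group $J^0$-equivariantly with the standard Heisenberg group. Writing $\omega_i$ for the Heisenberg–Weil representation, we have, for $k\in J^0$ and $y_i\in P_i$,
$$\Lambda(ky_0\cdots y_{d-1})=\prod_{i=0}^d\phi_i(ky_0\cdots y_{i-1})\cdot\rho(k)\otimes\bigotimes_{i<d}\omega_i(k)\omega_i(y_i).\tag{3}$$

Two $C_E$-equivariant identifications differ by a $C_E$-invariant character of $V_i$. Such a character is trivial, since no root is trivial on $C_E$. Hence Yu's identification is compatible with automorphisms of the data and with passage from $F$ to an intermediate field.

## 3. General results used

We use that $\operatorname{rec}$ matches supercuspidals with irreducible representations and respects twists, central characters and $\varepsilon$-factors [HT]. The other main inputs are the following.

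**(R1) Clifford theory** [BH1, Appendix]. The map $(E,\xi)\mapsto\operatorname{Ind}_{E/F}\xi$ is a bijection from classes of admissible pairs of degree $n$ onto the irreducible $n$-dimensional Weil group representations $\varrho$ with $p\nmid n/t(\varrho)$. Here $t(\varrho)$ is the number of unramified characters fixing $\varrho$ under twisting.

**(R2) Automorphic induction** [HH, He2]. Let $K/F$ be a cyclic subextension of $E/F$, and let $\kappa$ be a character of $F^\times$ with kernel $N_{K/F}K^\times$. The eigenvalues of $h\in G_K$ on $E\otimes_F\bar F$ fall into blocks indexed by the embeddings of $K$. Order the blocks, and put $R(h)=\prod(x-y)$ over the pairs of eigenvalues with $x$ in an earlier block than $y$.

A *transfer factor* is a nowhere zero function $\Delta$ on the $G_F$-regular elements of $G_K$ such that
$$\Delta(h)/\Delta(h')=\kappa\big(R(h)/R(h')\big).$$
It is unique up to a scalar. These ratios are $\pm1$, so they do not depend on the choice of $\kappa$.

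Suppose $\pi,\pi_K$ are supercuspidal with $\operatorname{rec}\pi=\operatorname{Ind}_{K/F}\operatorname{rec}\pi_K$, and let $\mathcal A$ be an isomorphism between $\pi$ and $\kappa\pi$. Then there is $c\ne0$ such that, for all $h\in G_K$ elliptic regular in $G_F$,
$$|D_F(h)|_F^{1/2}\operatorname{tr}(\pi(h)\mathcal A)=c\,\Delta(h)\,|D_K(h)|_K^{1/2}\sum_{\sigma\in\operatorname{Gal}(K/F)}\operatorname{tr}\pi_K^\sigma(h).$$
Here $D_F$ and $D_K$ are the Weyl discriminants of $G_F$ and $G_K$.

**(R3) Base change** [AC, Ch. 1, §6; He2]. Let $\tilde F/F$ be cyclic of prime degree, with group generated by $\sigma$. Suppose $\pi,\tilde\pi$ are supercuspidal and $\operatorname{rec}\tilde\pi$ is the restriction of $\operatorname{rec}\pi$. Then any extension of $\tilde\pi$ to $\mathrm{GL}_n(\tilde F)\rtimes\langle\sigma\rangle$ satisfies $\operatorname{tr}\tilde\pi(g\sigma)=c\operatorname{tr}\pi(Ng)$ whenever the norm $Ng$ is regular, for a constant $c\ne0$.

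**(R4) Weil representations** [Ge, GH]. The Heisenberg–Weil representation of an orthogonal sum restricts to the tensor product of those of the summands. If $g\in\mathrm{Sp}(V)$ and $g-1$ is invertible, then
$$\operatorname{tr}\omega(g)=\operatorname{sgn}_{\mathbb F_p^\times}\big((-1)^{\dim V/2}\det(g-1)\big).$$

**(R5) The Deligne–Lusztig formula** [DL, Theorem 4.2]. Let $\zeta v$ be a Jordan decomposition in $\mathrm{GL}_m(k_{E_0})$. Then $R^\theta_{k_E^\times}(\zeta v)=0$ unless $\zeta$ is conjugate into $k_E^\times$. For $\zeta\in k_E^\times$ it equals $\sum_{\zeta'\in\Omega\zeta}\theta(\zeta')\,Q(v)$. Here $Q(v)$ is the value at $v$ of the corresponding virtual character of the centralizer of $\zeta$, and it is independent of $\theta$.

## 4. Descent

Call an intermediate field $K$ *good* in either of two cases:

* $K$ is the maximal unramified subextension of $E/F$;
* $E/F$ is totally ramified and $K/F$ is cyclic.

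In both cases $E/K$ is totally ramified, and $KL$ is good for $E/L$ for every intermediate field $L$.

Fix a good $K$ and a character $\kappa$ as in (R2). Over $L$ we use $\kappa\circ N_{L/F}$, still written $\kappa$. The character $\kappa\circ\det$ is trivial on $J$. So multiplying functions by $\kappa\circ\det$ gives an isomorphism between $\operatorname{c-Ind}\Lambda$ and its twist.

Let $\nu_F$ be the number of orbits of symmetric roots with $t_\alpha$ even, zero included. For elliptic regular $g$ put
$$\Theta_F^\kappa(g)=(-1)^{\nu_F}|D_F(g)|_F^{1/2}\sum_{\substack{x\in G_F/J\\ x^{-1}gx\in J}}\kappa(\det x)\operatorname{tr}\Lambda(x^{-1}gx).\tag{4}$$
The sum is finite. By Mackey's formula it is the twisted character of $\Pi_F(E,\xi)$ for this isomorphism. When $K=F$ it is the ordinary character, and we omit $\kappa$.

An element $u$ is *topologically unipotent* if $u^{p^k}\to1$. A subscript $L$ marks objects formed over the base field $L$.

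**Lemma 1.** *Let $s\in C_E$ and $L=F(s)$. Then $J\cap G_L=J_L$, and for topologically unipotent $u\in J_L$,*
$$(-1)^{\nu_F}\operatorname{tr}\Lambda(su)=\mu_F(s)^{-1}\Big(\sum_{s'\in\Omega s}\xi(s')\Big)(-1)^{\nu_L}\operatorname{tr}\Lambda_L(u).$$

*Proof.* The centralizer of $s$ in $A$ is the sum of $E$ and the root spaces with $\alpha(s)=1$. So intersecting $J,J^0,P_i$ with $G_L$ gives the corresponding groups over $L$, and $V_i^s=V_{i,L}$. Write $u=ky_0\cdots y_{d-1}$ in $J_L$. Then $k$ is topologically unipotent and commutes with $s$. We compare the factors of (3) at $su$ with those of $\Lambda_L$ at $u$.

The characters $\phi_i$ contribute $\prod_{i\ge0}\phi_i(s)$. By (R5), $\rho$ contributes
$$(-1)^{m-m_L}\sum_{s'\in\Omega s}(\phi_{-1}\epsilon_F\mu_F^{-1})(s').$$
The symmetric orbits with $t_\alpha=0$ correspond to the elements of order two in the cyclic group $\Omega$. Their number is congruent to $m-1$ modulo $2$. So the sign above is one factor $-1$ for each such orbit with $\alpha(s)\ne1$.

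Next, $V_i=V_{i,L}\perp V_i'$ with $V_i'=(s-1)V_i$. As $k$ acts unipotently, $sk-1$ and $s-1$ have the same determinant on $V_i'$. By (R4), $\omega_i$ contributes
$$\prod\operatorname{sgn}_{k_{\pm\alpha}^\times}\big((z-1)^2/z\big),\qquad z=\alpha(s)\in k_\alpha,$$
over the orbits of pairs $\pm\alpha$ occurring in $V_i'$. We have used $-(z-1)(z^{-1}-1)=(z-1)^2/z$.

For asymmetric $\alpha$ the factor is $\operatorname{sgn}_{k_\alpha^\times}(z)$. A symmetric $\alpha$ occurring here is unramified by (1). With $b=|k_{\pm\alpha}|$ we then have $z^b=z^{-1}$, and the factor is
$$(z-1)^{b-1}z^{-(b-1)/2}=-z^{-(b+1)/2}=-\operatorname{sgn}_{k_\alpha^1}(z).$$
Altogether the minus signs give $(-1)^{\nu_F-\nu_L}$. The quadratic characters give $\epsilon_F(s)$, which cancels the $\epsilon_F$ coming from $\rho$. ∎

In the next lemma $s$ need not lie in $E$. Let $s\in G_F$ generate a field $L=F[s]$ and have a prime-to-$p$ power in $\varpi_F^{\mathbb Z}$. For an $F$-embedding $\iota:L\to E$, choose $x_\iota\in G_F$ with $x_\iota^{-1}sx_\iota=\iota(s)$. On the centralizer of $s$, put
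$$\Theta^\kappa_\iota(u)=\kappa(\det x_\iota)\,\Theta^\kappa_{\iota L}(x_\iota^{-1}ux_\iota).$$
This does not depend on $x_\iota$.

**Lemma 2.** *If $u$ is topologically unipotent and commutes with $s$, and $su$ is elliptic regular, then*
$$\Theta_F^\kappa(su)=\sum_{\iota\in\Omega\backslash\operatorname{Hom}_F(L,E)}\mu_F(\iota s)^{-1}\Big(\sum_{s'\in\Omega\,\iota s}\xi(s')\Big)\Theta_\iota^\kappa(u).$$

*Proof.* Suppose $x$ gives a nonzero term in (4). Modulo $\varpi_F^{\mathbb Z}$, the element $s$ is a limit of powers of $su$, so $x^{-1}sx\in J$. By (3) and (R5), its image in $J/J^+$ is conjugate to the image of some $s'\in C_E$. Since $J^+$ is pro-$p$, the Schur–Zassenhaus theorem, applied modulo $\varpi_F^{\mathbb Z}$, shows that $x^{-1}sx$ is $J$-conjugate to $s'$. Thus $x\in x_\iota G_{\iota L}J$ for some $\iota$.

Two elements of $C_E$ are $J$-conjugate exactly when they are $\Omega$-conjugate. One direction holds because $\Omega\subset J^0$, and the other is seen in $J/J^+$. So these double cosets are indexed by $\Omega\backslash\operatorname{Hom}_F(L,E)$. Sum Lemma 1 over $G_{\iota L}/J_{\iota L}$ in each of them.

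Finally $|D_F(su)|_F=|D_L(u)|_L$, because the ratio of two distinct eigenvalues of $s$ is not congruent to $1$. ∎

Call two admissible pairs *wildly equivalent* if they become isomorphic after one of the characters is multiplied by a tame character.

**Lemma 3.** *Consider totally ramified admissible pairs of degree $n$. Let $\mathcal U$ be the set of topologically unipotent elliptic regular elements of $\mathrm{GL}_n(F)$. Then $\Theta_F|_{\mathcal U}$ depends only on the wild equivalence class, and the functions attached to distinct classes are linearly independent.*

*Proof.* Here $J/J^+\cong C_E$, and $J^+$ is the set of topologically unipotent elements of $J$. Tame twists of $\xi$ correspond to twists of $\Lambda$ by characters of $J/J^+$. This proves the first claim.

Let $\varphi(g)=\operatorname{tr}\Lambda(g^{-1})$ on $J^+$, extended by zero. It is a sum of supercuspidal matrix coefficients times the conjugation-invariant indicator function of the topologically unipotent elements. By the Selberg principle [HC, Theorem 29], its non-elliptic regular orbital integrals vanish. By Weyl integration, for irreducible $\pi'$ the number
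$$\operatorname{tr}\pi'(\varphi)=\operatorname{vol}(J^+)\dim\operatorname{Hom}_{J^+}(\Lambda,\pi')$$
is therefore a linear functional of the character of $\pi'$ restricted to $\mathcal U$.

This number is nonzero for $\pi'=\Pi_F(E,\xi)$. Conversely, if it is nonzero, the abelian group $J/J^+$ has an eigenvector in the Hom space. Frobenius reciprocity then gives $\pi'\cong\Pi_F(E,\xi\eta)$ with $\eta$ tame. So these functionals separate the classes. ∎

**Lemma 4.** *There is a transfer factor $\Delta_{K/F}$ whose value at regular $t\in E^\times$ is*
$$\Delta_{K/F}(t)=\prod_{\alpha=(j,j'),\ j|_K\ne j'|_K}\chi_\alpha\Big(\frac{jt-j't}{2}\Big)^{-1},\tag{5}$$
*the product being over Galois orbits. Let $s\in C_E$, $L=F(s)$ and $M=KL$. For topologically unipotent $u\in G_M$ regular in $G_L$,*
$$\Delta_{K/F}(su)=\mu_K(s)\mu_F(s)^{-1}\Delta_{M/L}(u).$$

*Proof.* For regular $t,t'\in E^\times$ put $y_\alpha=(jt-j't)/(jt'-j't')\in F_{\pm\alpha}$. Then
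$$R(t)/R(t')=\prod N_{F_{\pm\alpha}/F}(y_\alpha),$$
over the orbits of pairs $\pm\alpha$ with $j|_K\ne j'|_K$. The character $\kappa\circ N_{F_{\pm\alpha}/F}$ cuts out the extension $KF_{\pm\alpha}$, which lies in $F_\alpha$. For asymmetric $\alpha$ this extension is trivial. For symmetric $\alpha$ it is $F_\alpha$, since an automorphism swapping $j,j'$ moves $K$. In both cases the character is the restriction of $\chi_\alpha^{-1}$. This proves the first claim.

Each factor of $R(su)$ has the form $s_1x-s_2y$, where $s_1,s_2$ are conjugates of $s$ and $x,y$ are eigenvalues of $u$. If $s_1\ne s_2$, the factor is independent of $u$ modulo principal units. The factors with $s_1=s_2$ give, up to a constant, the conjugates of the product $R_L(u)$ formed for $M/L$. Hence
$$R(su)/R(su')\equiv N_{L/F}\big(R_L(u)/R_L(u')\big)\pmod{U_F}.$$
Since $\kappa$ is tame, $\Delta_{K/F}(su)/\Delta_{M/L}(u)$ is independent of $u$. We may therefore take $u\in U_E$ and use (5).

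Pull $\chi_\alpha(js)^{-1}$ out of each factor. This gives $\mu_K(s)\mu_F(s)^{-1}$. The roots with $\alpha(s)=1$ leave $\Delta_{M/L}(u)$. Each other root leaves $\chi_\alpha\big((1-\alpha(s)^{-1})/2\big)^{-1}$. This equals $1$: the argument is a unit, and for ramified $\alpha$ it is $1$ by (1). ∎

## 5. Proof of the Theorem

Let $M$ be an intermediate field and $(E'/F,\xi')$ an admissible pair of degree $n$. An $F$-embedding $\jmath:M\to E'$ makes it an admissible pair over $M$. When $E'/\jmath M$ is totally ramified, write $\Theta_{\jmath,\xi'}$ for the corresponding function (4), viewed as a class function on $G_M$.

We prove A(n) together with the following statement.

**B(n).** *For every admissible pair of degree $n$, every good $K$, and every $h\in G_K$ elliptic regular in $G_F$,*
$$\Theta^\kappa_F(h)=\Delta_{K/F}(h)\sum_{\jmath\in\operatorname{Hom}_F(K,E)}\Theta_{\jmath,\xi}(h).$$

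The induction is over all base fields and all Howe factorizations at once. Statement A(1) is class field theory, and B(n) is trivial when $K=F$. Let $n\ge2$, assume both statements in smaller degrees, and put $\pi=\Pi_F(E,\xi)$.

### Step 1. The shape of the parameter

Let $\eta$ be a tame character of $F^\times$, and suppose that $\eta$ is unramified or that $E/F$ is totally ramified. An isomorphism between $(E,\xi)$ and $(E,\xi\cdot\eta\circ N_{E/F})$ lies in $\Omega$. This group fixes a uniformizer, and it is trivial in the totally ramified case. So $\eta$ fixes $\pi$ if and only if $\eta\circ N_{E/F}=1$. By (R1), the same criterion holds for $\operatorname{Ind}_{E/F}\xi$.

In particular $t(\operatorname{rec}\pi)=f$. By (R1),
$$\operatorname{rec}\pi=\operatorname{Ind}_{E'/F}\xi'$$
for some admissible pair $(E',\xi')$. Applying the criterion to this pair shows that $E'/F$ has residue degree $f$, and that $\kappa\circ N_{E'/F}=1$ for every good $K$. Thus $K$ embeds in $E'$, and $E'/K$ is totally ramified.

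### Step 2. The descended identity

In Steps 2–4, assume there is a good $K\ne F$ and fix any such $K$. By A(n/[K:F]) and (R2), there is $c\neq0$ with
$$\Theta_F^\kappa(h)=c\,\Delta_{K/F}(h)\sum_{\jmath\in\operatorname{Hom}_F(K,E')}\Theta_{\jmath,\xi'}(h).\tag{6}$$
We must show that $(E',\xi')\cong(E,\xi)$ and $c=1$.

Let $I$ be the set of $F$-isomorphisms $\tau:E\to E'$ with $\xi'\circ\tau=\xi$ on $U_E$. It is empty or an $\Omega$-torsor. We claim that
$$\sum_{\tau\in\Omega}\xi(\tau s)=c\sum_{\tau\in I}\xi'(\tau s)\qquad\text{for all }s\in C_E\smallsetminus C_F.\tag{7}$$

Put $L=F(s)\ne F$ and $M=KL$. Let $\mathcal U$ be the set of topologically unipotent elliptic regular elements of $G_M$. For $u$ in the dense subset of $\mathcal U$ where $L[u]=M[u]$, the element $su$ is elliptic regular in $G_F$. Evaluate (6) at $su$ and divide by $\Delta_{M/L}(u)$.

*The right side.* By Lemma 2 over $K$ and Lemma 4, it becomes
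$$c\,\frac{\mu_K(s)}{\mu_F(s)}\sum_{\jmath\in\operatorname{Hom}_F(M,E')}\frac{\xi'(\jmath s)}{\mu'_K(\jmath s)}\,\Theta_{\jmath,\xi'}(u),$$
where $\mu'_K$ is attached to $(E'/K,\xi')$.

*The left side.* Apply Lemma 2 over $F$. Each $\iota:L\to E$ extends to $M$, because $K/F$ is Galois. So we may choose $x_\iota$ to conjugate $M$ onto $K\iota(L)$. By B(n/[L:F]), the left side becomes
$$\sum_{\iota\in\Omega\backslash\operatorname{Hom}_F(L,E)}z_\iota\,\mu_F(\iota s)^{-1}\Big(\sum_{s'\in\Omega\,\iota s}\xi(s')\Big)\sum_{\substack{\jmath:M\to E\\ \jmath|_L=\iota}}\Theta_{\jmath,\xi}(u).$$
The constants $z_\iota$ arise because any two transfer factors for $M/L$ are proportional. We represent the class of the inclusion by the inclusion itself, and for it $z_\iota=1$.

Both expressions are locally constant on $\mathcal U$, so they agree on all of $\mathcal U$. By Lemma 3 over $M$, we may compare the coefficients of the wild class of $(E/M,\xi)$.

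On the right, the embeddings $\jmath$ in this class are the restrictions of elements of $I$. On the left they are the restrictions of elements of $\Omega$. Both restriction maps are injective, because $\Omega$ acts faithfully on $k_E=k_M$.

On the left, therefore, only the inclusion $\iota$ contributes, and it contributes $|\operatorname{Stab}_\Omega(s)|$ embeddings. The coefficient is $\mu_F(s)^{-1}\sum_{\tau\in\Omega}\xi(\tau s)$. On the right we have $\mu_K'\circ\tau=\mu_K$ for $\tau\in I$, so the coefficient is $c\,\mu_F(s)^{-1}\sum_{\tau\in I}\xi'(\tau s)$. This proves (7).

### Step 3. Counting characters

Consider the function
$$\Psi=\sum_{\tau\in\Omega}\xi\circ\tau-c\sum_{\tau\in I}\xi'\circ\tau\qquad\text{on }C_E.$$
Suppose $\Psi=0$. Evaluating at $1$ gives $I\neq\emptyset$ and $c=1$. By linear independence of characters, $\xi=\xi'\circ\tau$ on $C_E$ for some $\tau\in I$, and hence on $E^\times=C_E\times U_E$. This is what we need.

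Suppose $\Psi\ne0$. By (7), $\Psi$ is unchanged by multiplication by any character of $C_E/C_F$. So its coefficients are constant on cosets of the dual of $C_E/C_F$, and at least one full coset occurs. Hence
$$e\,\frac{q^f-1}{q-1}=|C_E/C_F|\le|\Omega|+|I|\le2f.\tag{8}$$
Since $q\ge3$, this is impossible when $n=ef\ge3$.

### Step 4. The case $n=2$

Here $K=E$. If $\Psi\ne0$, equality holds throughout (8). So $|I|=|\Omega|=f$, and the $2f$ characters in $\Psi$ are distinct and form one coset. Their coefficients are equal, so $c=-1$.

Identify $E'$ with $E$ by an element of $I$. Removing repetitions in the tower and twisting by a character of $F^\times$, we may assume $\phi_d=1$.

*Suppose $E/F$ is unramified.* Then $E_0=F$, the characters $\xi,\xi'$ are tame, and $G_F/J$ is the vertex set of the tree. Take $h=1+\varpi_F\zeta$, where $\zeta\in\mathcal O_E$ has residue outside $k_F$. It fixes exactly the base vertex and its $q+1$ neighbours.

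At the base vertex $h$ reduces to $1$, where $\rho$ has trace $q-1$. At each neighbour it reduces to a nontrivial unipotent element, where $\rho$ has trace $-1$, and there $\kappa\circ\det=-1$. So
$$\Theta_F^\kappa(h)=-q^{-1}\big((q-1)+(q+1)\big)=-2.$$
Since $\Delta_{E/F}(h)=-1$, the right side of (6) is $-2c$. Thus $c=1$, a contradiction.

*Suppose $E/F$ is ramified.* Then $\xi'=\xi\cdot(-1)^{v_E}$, and $t=t_0$ is odd. Choose $\beta\in c_0U_E$ with $\xi(1+X)=\psi_E(\beta X)$ for $X\in\mathfrak p_E^{(t+1)/2}$. Then $\Lambda$ is the character of $E^\times(1+A^{(t+1)/2})$ given by $\xi\mu_F^{-1}$ on the first factor and by $1+X\mapsto\psi_F(\operatorname{tr}\beta X)$ on the second.

In odd level, the Gauss sums for the $\varepsilon$-factors reduce to one term [BH4, §§23.6, 25.5]:
$$\varepsilon(\pi,\tfrac12,\psi_F)=\Lambda(\beta)^{-1}\psi_E(\beta),\qquad\varepsilon(\xi',\tfrac12,\psi_E)=\xi'(\beta)^{-1}\psi_E(\beta).$$
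As $\operatorname{rec}\pi=\operatorname{Ind}_{E/F}\xi'$, the first is $\lambda_{E/F}(\psi_F)$ times the second. On the other hand $a_\alpha=2c_0$, so
$$\mu_F(\beta)=\chi_\alpha(4\beta)=\chi_\alpha(2a_\alpha)=\lambda_{E/F}(\psi_F).$$
Therefore $\xi(\beta)=\xi'(\beta)$. This is a contradiction, since $v_E(\beta)$ is odd.

We have now proved B(n), and also A(n) for every pair that has a good field $K\neq F$.

### Step 5. Pairs whose only good field is $F$

Here $E/F$ is totally ramified. Also $\gcd(n,q-1)=1$, since a common prime factor would give a Kummer subextension. Thus $n$ is odd, $\operatorname{Aut}(E/F)=1$, and $E$ is the only totally ramified extension of degree $n$ up to isomorphism. We may take $E'=E$. Put $\delta=\xi/\xi'$. By (2), $\delta$ is trivial on $F^\times$. We must show $\delta=1$.

Let $\ell$ be the least prime factor of $n$. The unramified extension of $F$ of degree $\ell-1$ contains the $\ell$th roots of unity. So A(n) is already proved over it for all totally ramified pairs. We descend from it to $F$ in steps of prime degree. We may therefore assume A(n) for totally ramified pairs over an unramified extension $\tilde F/F$ of prime degree $r\nmid n$.

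Put $\tilde E=E\tilde F$ and $N=N_{\tilde E/E}$, and let $\sigma$ generate $\operatorname{Gal}(\tilde E/E)$. Composing a Howe factorization of $\xi'$ with norms gives a $\sigma$-invariant one of $\xi'\circ N$, with the same elements $c_i$. By our assumption, (R3) applies to $\pi$ and
$$\tilde\pi=\Pi_{\tilde F}(\tilde E,\xi'\circ N)=\operatorname{c-Ind}_{\tilde J}\tilde\Lambda.$$
By (3), $\tilde\Lambda$ extends to $\tilde J\rtimes\langle\sigma\rangle$, with $\sigma$ acting by $\bigotimes\omega_i(\sigma)$. Inducing this extension extends $\tilde\pi$.

Let $t\in\tilde E^\times$ have valuation $1$ or $2$. The $C_E$-component of $Nt$ has valuation prime to $n$, so it generates both $E/F$ and $\tilde E/\tilde F$. Lemma 2 gives
$$\operatorname{tr}\pi(Nt)=\pm\,\xi(Nt)\mu_F(Nt)^{-1}.$$

Now consider Mackey's formula for $\operatorname{tr}\tilde\pi(t\sigma)$, and suppose $x^{-1}t\sigma x\in\tilde J\sigma$. Taking $r$th powers gives $x^{-1}(Nt)x\in\tilde J$. Since $\tilde J/\tilde J^+=C_{\tilde E}$, the argument of Lemma 2 shows that $x\in w\tilde J$ for some $w\in\operatorname{Aut}(\tilde E/\tilde F)$.

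The field automorphism $w^{-1}\sigma w\sigma^{-1}$ then lies in $\tilde J$. It acts trivially on the abelian group $\tilde J/\tilde J^+=C_{\tilde E}$, so it is the identity. Thus $w$ commutes with $\sigma$ and preserves $E$, which forces $w=1$. Only the trivial coset contributes.

The element $(t\sigma)^r=Nt$ has no nonzero fixed vector in any $\tilde V_i$, so neither has $t\sigma$. By (3) and (R4),
$$\operatorname{tr}\tilde\pi(t\sigma)=\operatorname{tr}\tilde\Lambda(t\sigma)=\pm\,\xi'(Nt)\mu_{\tilde F}(t)^{-1}.$$

Taking fourth powers in (R3), we find that $\delta(Nt)^4$ is the same for all $t$ of valuation $1$ or $2$. Comparing a uniformizer with its square shows that this value is $1$. Uniformizers generate $\tilde E^\times$, so $\delta^4\circ N=1$. Hence $\delta^{4r}=1$.

Moreover $U_E$ is a pro-$p$ group consisting of norms, and $p$ is odd, so $\delta$ is tame. It is thus a character of $E^\times/F^\times U_E$, a group of order $n$. Since $\gcd(n,4r)=1$, we get $\delta=1$.

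This completes the induction and proves the Theorem. ∎

## References

[AC] J. Arthur, L. Clozel, *Simple algebras, base change, and the advanced theory of the trace formula*, Ann. of Math. Studies 120 (1989).

[AS] J. Adler, L. Spice, Supercuspidal characters of reductive p-adic groups, *Amer. J. Math.* 131 (2009).

[BH1] C. Bushnell, G. Henniart, The essentially tame local Langlands correspondence I, *J. Amer. Math. Soc.* 18 (2005).

[BH2] C. Bushnell, G. Henniart, The essentially tame local Langlands correspondence II, *Compos. Math.* 141 (2005).

[BH3] C. Bushnell, G. Henniart, The essentially tame local Langlands correspondence III, *Proc. London Math. Soc.* 101 (2010).

[BH4] C. Bushnell, G. Henniart, *The local Langlands conjecture for GL(2)*, Springer (2006).

[BL] P. Broussous, B. Lemaire, Building of GL(m,D) and centralizers, *Transform. Groups* 7 (2002).

[CF] S. Cotner, T. Feng, Local Langlands functoriality for Yu's supercuspidals I, II, arXiv:2609.16381, arXiv:2609.16387.

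[DL] P. Deligne, G. Lusztig, Representations of reductive groups over finite fields, *Ann. of Math.* 103 (1976).

[FKS] J. Fintzen, T. Kaletha, L. Spice, A twisted Yu construction, Harish-Chandra characters, and endoscopy, *Duke Math. J.* 172 (2023).

[Ge] P. Gérardin, Weil representations associated to finite fields, *J. Algebra* 46 (1977).

[GH] S. Gurevich, R. Hadani, The geometric Weil representation, *Selecta Math.* 13 (2007).

[HC] Harish-Chandra, *Harmonic analysis on reductive p-adic groups*, Lecture Notes in Math. 162 (1970).

[He1] G. Henniart, Correspondance de Langlands–Kazhdan explicite dans le cas non ramifié, *Math. Nachr.* 158 (1992).

[He2] G. Henniart, Sur la conjecture de Langlands locale pour GL(n), *J. Théor. Nombres Bordeaux* 13 (2001).

[HH] G. Henniart, R. Herb, Automorphic induction for GL(n) (over local non-Archimedean fields), *Duke Math. J.* 78 (1995).

[HM] J. Hakim, F. Murnaghan, Distinguished tame supercuspidal representations, *Int. Math. Res. Papers* (2008).

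[HT] M. Harris, R. Taylor, *The geometry and cohomology of some simple Shimura varieties*, Ann. of Math. Studies 151 (2001).

[Ka] T. Kaletha, Regular supercuspidal representations, *J. Amer. Math. Soc.* 32 (2019).

[LS] R. Langlands, D. Shelstad, On the definition of transfer factors, *Math. Ann.* 278 (1987).

[OT] M. Oi, K. Tokimoto, Local Langlands correspondence for regular supercuspidal representations of GL(n), *Int. Math. Res. Not.* (2021); arXiv:1912.07851.

[Ta] G. K.-F. Tam, Admissible embeddings of L-tori and the essentially tame local Langlands correspondence, *Int. Math. Res. Not.* (2016).
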